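\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{coro}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{nota}[teor]{Remark}
\newtheorem{ejem}[teor]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\w}{\omega}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\less}{\lambda_{\mathrm{ess}}}
\DeclareMathOperator{\spanned}{span}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[A characterization of exponential separation of type II]
{A characterization of exponential separation of type II for positive random linear dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

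\begin{abstract}
We give necessary and sufficient conditions for a positive random linear skew-product semiflow to admit a generalized exponential separation of type II with finite principal Lyapunov exponent. The state space is any separable Banach space with a total cone, and no focusing inequality is assumed. The conditions are quasi-compactness and a strict positivity property of dual orbits. For Banach lattices and for cones with interior points we obtain equivalences in terms of primitivity. When focusing holds with positive probability we compute the rate of separation exactly, and we show that finiteness of the exponent cannot be omitted. The results are applied to cooperative random delay systems with integrable coefficients.
\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}
This paper determines which positive random linear skew-product semiflows admit a generalized exponential separation of type II with finite principal Lyapunov exponent. Such a separation splits the state space into an invariant line, spanned by a positive vector, and an invariant hyperplane on which growth is exponentially slower. The only positive vectors in the hyperplane are those sent to zero in finite time.
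\par\smallskip
For one compact operator, the Krein--Rutman theorem~\cite{KR} derives a simple dominant eigenvalue from a qualitative hypothesis, strong positivity. Sawashima~\cite{Saw} developed versions for cones without interior points. Over a compact base, exponential separation for strongly positive compact cocycles is due to Ruelle~\cite{Rue} and Pol\'a\v{c}ik and Tere\v{s}\v{c}\'ak~\cite{PT}. Novo, Obaya and Sanz~\cite{NOS} introduced type II in order to include delay equations, whose solution operators may annihilate positive vectors.
\par\smallskip
Over a measurable base the main tool has been contraction of the Hilbert projective metric; see Arnold \emph{et al.}~\cite{AGD} and Hennion~\cite{Hen} for matrices, and Mierczy\'nski and Shen~\cite{MS} for ordered Banach spaces. Our starting point is the theorem of Mierczy\'nski, Novo and Obaya~\cite[Theorem~4.6]{MNO}. It gives a separation of type II when the space and its dual are separable, the cone is normal and reproducing, the principal exponent is finite, and the following \emph{focusing} condition holds: at a fixed time, all nonzero images of positive vectors are comparable with one fixed vector, with a random constant subject to an integrability condition.
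\par\smallskip
Kryspin \emph{et al.}~\cite{KMNO} replaced separability of the dual by compactness of the semiflow, keeping the focusing condition, and treated delay systems. Horan~\cite{Hor} showed that for discrete-time cocycles which preserve a normal reproducing cone and annihilate no positive vector, finite projective diameter with positive probability suffices, and he bounded the gap from below. Ligonni\`ere~\cite{Lig} used a Doeblin-type minorization for operators on measures. Lian and Wang~\cite{LW} related dominated splittings to the existence of contracting families of cones. All these criteria involve a quantitative contraction or minorization. In infinite dimension this is a real restriction: a compact operator with a strictly positive kernel may have only powers of infinite projective diameter.
\par\smallskip
We show that no such hypothesis is needed. Our main result, Theorem~\ref{thm:main}, holds in any separable Banach space with a total cone. It states that a separation of type II with finite exponent exists \emph{if and only if} the semiflow is quasi-compact and every positive dual orbit of the leading exponential rate is strictly positive on the positive vectors that are never annihilated. The second condition holds, for instance, if any two such vectors eventually have the same support. In particular, a compact positivity improving semiflow on $L_p$ with finite top exponent always has an exponential separation. We do not characterize separations with exponent $-\infty$, but we show that the theorem of~\cite{MNO} is false if that value is allowed.
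\par\smallskip
The proof starts from the Oseledets decomposition of Gonz\'alez-Tokman and Quas~\cite{GTQ}, which is also used in~\cite{KMNO}. Strict positivity makes the norm of the cocycle almost multiplicative along the returns to a suitable set. This forces bounded distortion on the leading Oseledets space, and recurrence then exhibits the projection onto that space as a limit of positive operators. From there one concludes as in the classical theory of a single operator~\cite{Saw}.
\par\smallskip
The paper is organized as follows. Section~\ref{sec-prel} contains the setting and the assumptions. Section~\ref{sec-GPFS} proves that the leading Oseledets space is a line. Section~\ref{sec-GES} contains the main theorem and its forms for cones with interior and for Banach lattices. In Section~\ref{sec-foc} we recover and extend the theorem of~\cite{MNO}, obtain an exact formula for the rate of separation, and give examples. Section~\ref{sec-delay} shows that a cooperative random delay system has a separation with strongly positive principal vector exactly when its mean coefficient matrix is irreducible.

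\section{Preliminaries}\label{sec-prel}
Let $(\Omega,\mathfrak F,\PP)$ be a probability space and $(\theta_t)_{t\in\R}$ a jointly measurable, measure preserving, ergodic flow on it. For sets and maps defined on $\Omega$ alone, \emph{measurable} refers to the completion of $\mathfrak F$. We use the measurable projection and selection theorems~\cite[Chapter~III]{CV}: if $Y$ is a Polish space, the projection on $\Omega$ of a product measurable subset of $\Omega\times Y$ is measurable, and over it the subset has a measurable section.

\subsection{Measurable linear skew-product semiflows}
Let $X$ be a real separable Banach space with $\dim X\ge2$. A \emph{measurable linear skew-product semiflow} $\Phi$ is a family of operators $U_\w(t)\in\mathcal L(X)$, $\w\in\Omega$, $t\ge0$, such that $(t,\w,u)\mapsto U_\w(t)u$ is jointly measurable and
\[
U_\w(0)=\mathrm{Id},\qquad U_\w(t+s)=U_{\theta_s\w}(t)\,U_\w(s).
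\]
An \emph{entire orbit} over $\w$ is a map $v\colon\R\to X$ with $v(t)=U_{\theta_s\w}(t-s)v(s)$ for $s\le t$. A \emph{dual orbit} over $\w$ is a map $v^*\colon[0,\infty)\to X^*$ with
\[
v^*(s)=v^*(t)\circ U_{\theta_s\w}(t-s),\qquad 0\le s\le t.
\]
Thus $\langle U_\w(t)u,v^*(t)\rangle$ does not depend on $t$. For $L\in\mathcal L(X)$, $\n{L}_{\mathrm{ic}}$ is the infimum of the $r>0$ such that the image of the unit ball can be covered by finitely many balls of radius $r$.

\subsection{Ordered Banach spaces}
The space $X$ is ordered by a closed convex cone $X^+$ with $X^+\cap(-X^+)=\{0\}$. We assume only that $X^+$ is \emph{total}, that is, $X^+-X^+$ is dense. An operator is \emph{positive} if it preserves $X^+$. A functional is \emph{positive} if it is nonnegative on $X^+$, and these functionals form the cone $(X^*)^+$. By the Hahn--Banach theorem, every $u\in X^+\setminus\{0\}$ satisfies $\langle u,u^*\rangle>0$ for some $u^*\in(X^*)^+$. If this holds for all nonzero $u^*\in(X^*)^+$, then $u$ is called \emph{quasi-interior}. We write $u\gg0$ if $u$ is an interior point of $X^+$; such points are quasi-interior.

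\subsection{Assumptions}
The next two conditions, as in~\cite{MNO}, are assumed throughout.
\par\smallskip
\noindent\textbf{(A1)} (Integrability) The functions
\[
\w\mapsto\sup_{0\le s\le1}\ln^+\n{U_\w(s)}\quad\text{and}\quad
\w\mapsto\sup_{0\le s\le1}\ln^+\n{U_{\theta_s\w}(1-s)}
\]
are integrable.
\par\smallskip
\noindent\textbf{(A2)} (Positivity) Every $U_\w(t)$ is positive.
\par\smallskip
By (A1) and Kingman's theorem, the limits
\[
\lambda=\lim_{t\to\infty}\frac1t\ln\n{U_\w(t)},\qquad
\less=\lim_{t\to\infty}\frac1t\ln\n{U_\w(t)}_{\mathrm{ic}}
\]
exist and are constant almost everywhere, with $-\infty\le\less\le\lambda<\infty$ (see~\cite{LL,GTQ}). Put
\[
Z(\w)=\{u\in X^+\mid U_\w(t)u=0\text{ for some }t\ge0\}.
\]
A dual orbit is \emph{positive} if its values lie in $(X^*)^+\setminus\{0\}$, and \emph{dominant} if
\[
\limsup_{t\to\infty}\frac1t\ln\n{v^*(t)}\le-\lambda .
\]
For an autonomous system, a positive eigenfunctional $u^*$ with exponent $\lambda$ gives the dominant positive dual orbit $e^{-\lambda t}u^*$. The following conditions are assumed only where stated.
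\par\smallskip
\noindent\textbf{(Q)} (Quasi-compactness) $\less<\lambda$. In particular $\lambda>-\infty$.
\par\smallskip
\noindent\textbf{(D)} (Strict positivity of dual orbits) For a.e.\ $\w$, every dominant positive dual orbit $v^*$ over $\w$ satisfies $\langle u,v^*(0)\rangle>0$ for all $u\in X^+\setminus Z(\w)$.
\par\smallskip
\noindent\textbf{(P)} (Equal supports) For a.e.\ $\w$ and any $u,v\in X^+\setminus Z(\w)$ there is $t\ge0$ such that the same positive functionals vanish at $U_\w(t)u$ and at $U_\w(t)v$.
\par\smallskip
In (P) the time may depend on $\w$, $u$ and $v$ in any way. In $L_p$, $1\le p<\infty$, the condition says that $U_\w(t)u$ and $U_\w(t)v$ vanish on the same set. It holds whenever every positive vector is sent, at some time, to zero or to a vector that stays quasi-interior afterwards.

\begin{lema}\label{lm:PD}
{\rm(P)} implies {\rm(D)}.
\end{lema}
\begin{proof}
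Let $v^*$ be a positive dual orbit with $\langle u,v^*(0)\rangle=0$ for some $u\in X^+\setminus Z(\w)$. Then $\langle U_\w(t)u,v^*(t)\rangle=0$ for all $t$. By (P), $v^*(0)$ vanishes on $X^+\setminus Z(\w)$. It also vanishes on $Z(\w)$. As $X^+$ is total, $v^*(0)=0$, a contradiction.
\end{proof}

For comparison we recall the focusing condition of~\cite{MNO}, which clearly implies~(P).
\par\smallskip
\noindent\textbf{(A3)} There are a unit vector $\mathbf e\in X^+$ and a measurable $\varkappa\colon\Omega\to[1,\infty)$, with $\ln^+\ln\varkappa$ integrable, such that for all $\w$ we have $U_\w(1)\mathbf e\ne0$ and, for each $u\in X^+$, either $U_\w(1)u=0$ or $\beta\,\mathbf e\le U_\w(1)u\le\varkappa(\w)\beta\,\mathbf e$ for some $\beta>0$.

\section{Generalized principal Floquet subspaces}\label{sec-GPFS}
In this section we assume (Q) and work with a time discretization of $\Phi$. We prove that under (D) its leading Oseledets space is a line spanned by a positive vector. The first lemma, which uses the argument of Pugh and Shub~\cite{PS}, avoids any hypothesis on the probability space. Let $\mathfrak G$ be the $\sigma$-algebra generated by the maps $\w\mapsto U_{\theta_s\w}(t)u$, for $s\in\R$, $t\ge0$, $u\in X$. It is invariant under the flow.

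\begin{lema}\label{lm:T}
There is $T\in(0,1]$ such that $\theta_T$ is ergodic on $\mathfrak G$.
\end{lema}
\begin{proof}
The map $(s,t,\w,u)\mapsto U_{\theta_s\w}(t)u$ is jointly measurable and $X$ is separable. Hence the map remains jointly measurable when $\mathfrak F$ is replaced by some countably generated sub-$\sigma$-algebra. This sub-$\sigma$-algebra contains $\mathfrak G$, so $L_2(\mathfrak G)$ is separable. The unitary group $f\mapsto f\circ\theta_t$ on $L_2(\mathfrak G)$ is weakly measurable, hence strongly continuous, and has at most countably many eigenfrequencies. Choose $T\in(0,1]$ so that no $2\pi k/T$, $k\in\Z\setminus\{0\}$, is one of them. If $f\circ\theta_T=f$, all Fourier coefficients of nonzero index of the $T$-periodic map $t\mapsto f\circ\theta_t$ vanish. So $f$ is fixed by the whole group, and is constant.
\end{proof}

Fix such a $T$ and write
\[
\w_n=\theta_{nT}\w,\qquad A_n(\w)=U_\w(nT).
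\]
By (A1) there is $M\ge1$ with $\ln M$ integrable such that
\begin{equation}\label{eq:M}
\n{U_\w(s)}\le M(\w),\qquad \n{U_{\theta_s\w}(T-s)}\le M(\w),\qquad 0\le s\le T.
\end{equation}
(For the second bound, evaluate the second function in (A1) at $\theta_{T-1}\w$.) Consequently $\ln M(\w_n)=o(|n|)$ a.e.\ as $n\to\pm\infty$.

With its strong $\sigma$-algebra, $\mathcal L(X)$ is a standard Borel space, and the law of the sequence $(A_1(\w_n))_{n\in\Z}$ is an ergodic shift-invariant measure on $\mathcal L(X)^\Z$. The semi-invertible Oseledets theorem~\cite[Theorem~2.10]{GTQ} (see also~\cite{Lee}) applies to any strongly measurable quasi-compact cocycle with integrable $\ln^+$ of the norm, on a separable Banach space and over an ergodic automorphism of a Lebesgue space. We apply it over this shift and pull back to $\Omega$.

\begin{prop}[\cite{GTQ}]\label{prop:MET}
There are an integer $d\ge1$, a real number $\mu<\lambda$ and, for a.e.\ $\w$, a decomposition $X=E(\w)\oplus F(\w)$ into closed subspaces such that:
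\begin{itemize}
\item[(1)] $E(\w)$ has dimension $d$ and is measurable in $\w$, $A_1(\w)E(\w)=E(\w_1)$, and $A_1(\w)F(\w)\subset F(\w_1)$;
\item[(2)] $\frac1{nT}\ln\n{A_n(\w)u}$ tends to $\lambda$ for $u\in E(\w)\setminus\{0\}$, and has upper limit at most $\mu$ for $u\in F(\w)$;
\item[(3)] the projection $\Pi(\w)$ onto $E(\w)$ along $F(\w)$ satisfies $\ln\n{\Pi(\w_n)}=o(|n|)$ as $n\to\pm\infty$.
\end{itemize}
\end{prop}

By (2) the set $\{(\w,u)\mid u\in F(\w)\}$ is measurable. So each map $\w\mapsto\Pi(\w)u$ has a measurable graph, and is measurable. All random objects constructed in this section are functions of the sequence $(A_1(\w_n))_n$, so for them $\theta_T$ is ergodic. We discard $\theta_T$-invariant null sets without further mention.

Choose measurable isomorphisms $J(\w)\colon\R^d\to E(\w)$ with
\[
|x|\le\n{J(\w)x}\le c_0|x|,\qquad c_0=2\sqrt d .
\]
To do so, compose any measurable basis with the first rational matrix, in a fixed enumeration, that gives these bounds; one exists by John's theorem. Define
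\begin{gather*}
R(\w)=J(\w)^{-1}\Pi(\w),\qquad B_n(\w)=J(\w_n)^{-1}A_n(\w)J(\w),\\
D_n(\w)=|\det B_n(\w)|^{1/d},\qquad \widehat B_n(\w)=B_n(\w)/D_n(\w).
\end{gather*}
Then $B_n$, $D_n$ and $\widehat B_n$ are cocycles, $\n{B_n}\le c_0\n{A_n}$ and $\n{\widehat B_n}\ge1$. All Lyapunov exponents of $B_n$ equal $T\lambda$, so the Oseledets theorem for matrices gives $(B_n^\top B_n)^{1/2n}\to e^{T\lambda}I$. Hence, almost everywhere,
\begin{equation}\label{eq:rates}
D_n=e^{nT\lambda+o(n)},\qquad\n{B_n^{-1}}=e^{-nT\lambda+o(n)},\qquad\n{A_n}=e^{nT\lambda+o(n)}.
\end{equation}
The uniform boundedness principle gives $\n{A_n(\w)|_{F(\w)}}\le e^{nT\mu+o(n)}$. Therefore, in operator norm,
\begin{equation}\label{eq:split}
A_n(\w)=J(\w_n)B_n(\w)R(\w)+O\bigl(e^{nT\mu+o(n)}\bigr).
\end{equation}

\begin{lema}\label{lm:C}
For a.e.\ $\w$ the cone $C(\w)=E(\w)\cap X^+$ is not $\{0\}$.
\end{lema}
\begin{proof}
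Let $g(\w)\in[0,1]$ be the minimum of $\dist(x,X^+)$ over the unit vectors $x\in E(\w)$. Since $X^+$ is total, there is $u\in X^+$ with $\Pi(\w)u\ne0$. Then
\[
g(\w_n)\le\frac{\n{A_n(\w)(u-\Pi(\w)u)}}{\n{A_n(\w)\Pi(\w)u}}\longrightarrow0 .
\]
By dominated convergence and invariance of $\PP$, $\int g\,d\PP=0$.
\end{proof}

From now until the end of the section we also assume (D). A \emph{limit operator} at $\w$ is a limit in operator norm of a sequence $A_{n_k}(\w)/\n{A_{n_k}(\w)}$ with $n_k\to\infty$. It is positive and has norm one.

\begin{lema}\label{lm:limit}
For a.e.\ $\w$, every limit operator $S$ at $\w$ and every $u\in X^+\setminus Z(\w)$ satisfy the following.
\begin{itemize}
\item[(1)] If $u^*\in(X^*)^+$ and $u^*\circ S\ne0$, then $\langle Su,u^*\rangle>0$.
\item[(2)] $Su\ne0$.
\end{itemize}
\end{lema}
\begin{proof}
(1) Fix $m\ge0$ and consider the positive functionals
\[
\phi_{m,k}=\frac{u^*\circ A_{n_k-m}(\w_m)}{\n{A_{n_k}(\w)}},\qquad n_k\ge m.
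\]
As $k\to\infty$ they tend to zero on $F(\w_m)$, because $\mu<\lambda$. Also $\phi_{m,k}\circ A_m(\w)\to u^*\circ S$, and $A_m(\w)$ maps $E(\w)$ onto $E(\w_m)$. Hence $\phi_{m,k}$ converges pointwise to
\[
\phi_m=u^*\circ S\,J(\w)B_m(\w)^{-1}R(\w_m).
\]
Passing to the limit shows that $\phi_m$ is positive, $\phi_0=u^*\circ S$ and $\phi_m=\phi_{m+1}\circ A_1(\w_m)$. By~\eqref{eq:rates} and Proposition~\ref{prop:MET}(3), $\n{\phi_m}\le e^{-mT\lambda+o(m)}$. Put $v^*(t)=\phi_m\circ U_{\theta_t\w}(mT-t)$ for any $m$ with $mT\ge t$. This is a positive dual orbit, and it is dominant by~\eqref{eq:M}. Now (D) gives $\langle Su,u^*\rangle=\langle u,v^*(0)\rangle>0$.

(2) Since $S\ne0$, there is $v\in X^+$ with $Sv\in X^+\setminus\{0\}$. Choose $u^*\in(X^*)^+$ with $\langle Sv,u^*\rangle>0$ and apply (1).
\end{proof}

The law of $J$ on the Polish space $\mathcal L(\R^d,X)$ is tight. Fix a compact set $\mathcal J$ in this space such that $G=\{\w\mid J(\w)\in\mathcal J\}$ has positive measure.

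\begin{lema}\label{lm:lower}
For a.e.\ $\w$ and every compact set $K\subset X^+\setminus Z(\w)$,
\begin{equation}\label{eq:lower}
\inf\Bigl\{\frac{\n{A_n(\w)u}}{\n{A_n(\w)}}\Bigm| u\in K,\ n\ge0,\ \w_n\in G\Bigr\}>0 .
\end{equation}
Moreover, $F(\w)\cap X^+=Z(\w)$.
\end{lema}
\begin{proof}
By~\eqref{eq:split} and $\n{B_n}\le c_0\n{A_n}$, the operators $A_n(\w)/\n{A_n(\w)}$ with $\w_n\in G$ form a relatively compact subset of $\mathcal L(X)$. Each element of its closure is one of these operators or a limit operator. So it annihilates no vector of $K$, by the definition of $Z(\w)$ and Lemma~\ref{lm:limit}(2). Compactness gives~\eqref{eq:lower}. Almost every orbit visits $G$ infinitely often, so~\eqref{eq:lower} shows that no vector of $X^+\setminus Z(\w)$ lies in $F(\w)$. The inclusion $Z(\w)\subset F(\w)$ is clear.
\end{proof}

The next lemma is the central estimate.

\begin{lema}\label{lm:distortion}
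There are a set $G'\subset G$ of positive measure and a constant $c_1$ such that, for a.e.\ $\w\in G'$,
\[
\n{\widehat B_n(\w)}\le c_1\qquad\text{whenever }n\ge1\text{ and }\w_n\in G'.
\]
\end{lema}
\begin{proof}
Let $\eta(\w)>0$ be the infimum in~\eqref{eq:lower} when $K$ is the set of unit vectors of $C(\w)$. It is measurable by the projection theorem. Choose $\eta_0\in(0,1)$ such that $G'=\{\w\in G\mid\eta(\w)\ge\eta_0\}$ has positive measure, and put $c=c_0/\eta_0>1$.

Suppose that $0=n_0<n_1<\dots<n_r$ and that $\w_{n_i}\in G'$ for all $i$. By Lemma~\ref{lm:C} there is a unit vector $u\in C(\w)$. Each $A_{n_i}(\w)u$ lies in $C(\w_{n_i})$, so successive use of the definition of $\eta$ yields
\[
\n{A_{n_r}(\w)}\ge\n{A_{n_r}(\w)u}\ge\prod_{i=1}^r\eta_0\,\n{A_{n_i-n_{i-1}}(\w_{n_{i-1}})}.
\]
Dividing by the scalar cocycle $D_n$, we get
\begin{equation}\label{eq:product}
\frac{\n{A_{n_r}(\w)}}{D_{n_r}(\w)}\ge\prod_{i=1}^r c^{-1}\,\n{\widehat B_{n_i-n_{i-1}}(\w_{n_{i-1}})}.
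\end{equation}
Every factor on the right is at least $c^{-1}$.

We claim that $c_1=2c^2$ works. Otherwise, for some $m\ge1$ the set
\[
H=\{\w\in G'\mid \w_m\in G',\ \n{\widehat B_m(\w)}>2c^2\}
\]
has positive measure. By Birkhoff's theorem for $\theta_{mT}$, which need not be ergodic, for a.e.\ $\w\in H$ the integers $0=k_1<k_2<\cdots$ with $\w_{k_jm}\in H$ have positive density. Thus $k_j=O(j)$. Apply~\eqref{eq:product} with the division points $k_im$ and $(k_i+1)m$, $1\le i\le j$. Then $j$ factors exceed $2c$, and there are at most $j-1$ other factors. Hence $\n{A_n(\w)}/D_n(\w)\ge2^j$ for $n=(k_j+1)m=O(j)$. This contradicts~\eqref{eq:rates}.
\end{proof}

\begin{lema}\label{lm:recurrence}
For a.e.\ $\w\in G'$, $\Pi(\w)/\n{\Pi(\w)}$ is a limit operator at $\w$.
\end{lema}
\begin{proof}
We use the usual recurrence argument for bounded cocycles. For $k\ge1$, let $W_k$ be the set of $\w\in G'$ for which no $n\ge k$ satisfies
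\[
\n{J(\w_n)-J(\w)}<1/k\quad\text{and}\quad\n{\widehat B_n(\w)-I}<1/k .
\]
Suppose $\PP(W_k)>0$. By Poincar\'e recurrence, some $\w\in W_k$ satisfying Lemma~\ref{lm:distortion} returns to $W_k$ at times $m_1<m_2<\cdots$. The matrices $\widehat B_{m_j}(\w)$ are bounded and have determinant $\pm1$, and $J(\w_{m_j})\in\mathcal J$. Passing to a subsequence, we may assume that both sequences converge, the first one to an invertible matrix. For large $i$ and $j\ge i+k$, the matrix
\[
\widehat B_{m_j-m_i}(\w_{m_i})=\widehat B_{m_j}(\w)\widehat B_{m_i}(\w)^{-1}
\]
is within $1/k$ of $I$, and $J(\w_{m_j})$ is within $1/k$ of $J(\w_{m_i})$. This contradicts $\w_{m_i}\in W_k$.

So for a.e.\ $\w\in G'$ there are $n_k\to\infty$ with $J(\w_{n_k})\to J(\w)$ and $\widehat B_{n_k}(\w)\to I$. By~\eqref{eq:rates} and~\eqref{eq:split}, $A_{n_k}(\w)/D_{n_k}(\w)\to J(\w)R(\w)=\Pi(\w)$ in norm. Normalizing gives the result.
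\end{proof}

\begin{teor}\label{thm:discrete}
Under {\rm(Q)} and {\rm(D)} we have $d=1$. For a.e.\ $\w$, $E(\w)$ is spanned by a unit vector $w(\w)\in X^+$ depending measurably on $\w$, and $F(\w)\cap X^+=Z(\w)$.
\end{teor}
\begin{proof}
Take $\w\in G'$ for which the preceding lemmas hold. By Lemma~\ref{lm:recurrence}, $\Pi(\w)$ is positive. Hence $C(\w)=\Pi(\w)X^+$, and this closed pointed cone spans $E(\w)$. If $d\ge2$, it has a boundary point $u\ne0$ relative to $E(\w)$. Let $\phi\ne0$ be a functional on $E(\w)$ that is nonnegative on $C(\w)$ and vanishes at $u$. Then $u^*=\phi\circ\Pi(\w)$ is positive, $u^*\circ\Pi(\w)\ne0$ and $\langle\Pi(\w)u,u^*\rangle=0$. Since $u\notin Z(\w)$, this contradicts Lemma~\ref{lm:limit}(1). Thus $d=1$.

By Lemma~\ref{lm:C}, for a.e.\ $\w$ exactly one of the two unit vectors of $E(\w)$ is in $X^+$. This defines the measurable map $w$. The last assertion is in Lemma~\ref{lm:lower}.
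\end{proof}

\section{Generalized exponential separation}\label{sec-GES}
\begin{defi}\label{def:sep}
$\Phi$ admits a \emph{generalized exponential separation of type} II if there are an invariant set $\widetilde\Omega$ of full measure, a measurable family of unit vectors $w(\w)\in X^+$, closed hyperplanes $F(\w)$, and constants $\widetilde\lambda\in[-\infty,\infty)$ and $\widetilde\sigma\in(0,\infty]$ such that the following hold for all $\w\in\widetilde\Omega$, with $E(\w)=\spanned\{w(\w)\}$.
\begin{itemize}
\item[(i)] $F(\w)\cap X^+=Z(\w)$.
\item[(ii)] $X=E(\w)\oplus F(\w)$, $U_\w(t)E(\w)=E(\theta_t\w)$ and $U_\w(t)F(\w)\subset F(\theta_t\w)$. The associated projections $\Pi(\w)$ onto $E(\w)$ are strongly measurable and \emph{tempered}: $\ln\n{\Pi(\theta_t\w)}=o(|t|)$ as $t\to\pm\infty$.
\item[(iii)] $\displaystyle\lim_{t\to\infty}\frac1t\ln\n{U_\w(t)w(\w)}=\widetilde\lambda$ and $\displaystyle\lim_{t\to\infty}\frac1t\ln\frac{\n{U_\w(t)|_{F(\w)}}}{\n{U_\w(t)w(\w)}}=-\widetilde\sigma$.
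\end{itemize}
The lines $E(\w)$ are the \emph{generalized principal Floquet subspaces}, and $\widetilde\lambda$ is the \emph{generalized principal Lyapunov exponent}.
\end{defi}

Definition~4.1 of~\cite{MNO} is the case in which $Z(\w)=X^+\cap\ker U_\w(1)$, an equality that is automatic under (A3). Type I is the case $Z(\w)=\{0\}$. It is immaterial whether temperedness is required of $\Pi$ or of $\mathrm{Id}-\Pi$.

Given a separation, define $w^*(\w)\in X^*$ by $\Pi(\w)u=\langle u,w^*(\w)\rangle w(\w)$.

\begin{lema}\label{lm:consequences}
If $\Phi$ admits a separation, then for $\w\in\widetilde\Omega$:
\begin{itemize}
\item[(1)] $\langle u,w^*(\w)\rangle>0$ for all $u\in X^+\setminus Z(\w)$;
\item[(2)] $U_\w(t)u/\n{U_\w(t)w(\w)}-\langle u,w^*(\w)\rangle\,w(\theta_t\w)$ tends to zero exponentially, uniformly for $\n{u}\le1$;
\item[(3)] $\lim_{t\to\infty}\frac1t\ln\n{U_\w(t)}=\lim_{t\to\infty}\frac1t\ln\n{U_\w(t)u}=\widetilde\lambda$ for all $u\notin F(\w)$. In particular $\widetilde\lambda=\lambda$.
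\end{itemize}
\end{lema}
\begin{proof}
By (i), $c=\langle u,w^*(\w)\rangle\ne0$. If $c<0$, then $u+|c|w(\w)\in F(\w)\cap X^+=Z(\w)$. So $U_\w(t)u=-|c|U_\w(t)w(\w)\ne0$ for large $t$, which is impossible since the cone is pointed. This proves (1). Part (2) follows from (ii) and (iii), and (3) follows from (2).
\end{proof}

We can now prove the main result.

\begin{teor}\label{thm:main}
Let $X$ be a separable Banach space with a total cone, and let $\Phi$ satisfy {\rm(A1)} and {\rm(A2)}. The following are equivalent.
\begin{itemize}
\item[(a)] $\Phi$ admits a generalized exponential separation of type {\rm II} with finite principal Lyapunov exponent.
\item[(b)] $\Phi$ satisfies {\rm(Q)} and {\rm(D)}.
\end{itemize}
\end{teor}
\begin{proof}
Assume (a). Since $U_\w(t)\Pi(\w)$ has rank one,
\[
\n{U_\w(t)}_{\mathrm{ic}}\le\n{U_\w(t)|_{F(\w)}}\,\n{\mathrm{Id}-\Pi(\w)}.
\]
Hence $\less\le\lambda-\widetilde\sigma<\lambda$. If $v^*$ is a dominant positive dual orbit and $f\in F(\w)$, then $\langle f,v^*(0)\rangle=\langle U_\w(t)f,v^*(t)\rangle\to0$. So $v^*(0)$ has kernel $F(\w)$, and (D) follows from (i).

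Assume (b). We extend the decomposition of Theorem~\ref{thm:discrete} to continuous time. Define $w^*$ by $\Pi(\w)u=\langle u,w^*(\w)\rangle w(\w)$, and put $\rho(\w)=\n{A_1(\w)w(\w)}$. Then
\[
A_1(\w)w(\w)=\rho(\w)w(\w_1),\qquad w^*(\w_1)\circ A_1(\w)=\rho(\w)w^*(\w).
\]
The function $\ln^+\rho$ is integrable and the forward averages of $\ln\rho$ tend to $T\lambda$. So $\ln\rho$ is integrable with mean $T\lambda$. Define $r_n=r_n(\w)$, $n\in\Z$, by $r_0=1$ and $r_{n+1}=\rho(\w_n)r_n$. Birkhoff's theorem gives $\ln r_n=nT\lambda+o(|n|)$ as $n\to\pm\infty$. Kingman's theorem, for $\theta_T$ and for its inverse, gives a constant $\lambda_2\le\mu$ with
\begin{equation}\label{eq:lambda2}
\lim_{n\to\infty}\frac{\ln\n{A_n(\w)|_{F(\w)}}}{nT}=\lim_{n\to\infty}\frac{\ln\n{A_n(\w_{-n})|_{F(\w_{-n})}}}{nT}=\lambda_2 .
\end{equation}
Let $\Omega_1$ be a $\theta_T$-invariant set of full measure on which these facts, Proposition~\ref{prop:MET}, Theorem~\ref{thm:discrete} and the relation $\ln M(\w_n)=o(|n|)$ hold.

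\emph{Step 1: the decomposition along one orbit.} For $\w\in\Omega_1$ and $t\in\R$, choose integers with $mT\le t\le nT$ and put
\[
v_\w(t)=r_m\,U_{\w_m}(t-mT)w(\w_m),\qquad v^*_\w(t)=r_n^{-1}\,w^*(\w_n)\circ U_{\theta_t\w}(nT-t).
\]
These do not depend on $m$ and $n$. The map $v_\w$ is an entire orbit in $X^+$, the map $v_\w^*$ satisfies the dual orbit relation on all of $\R$, and $\langle v_\w(t),v^*_\w(t)\rangle=1$. By~\eqref{eq:M},
\[
\n{v_\w(t)}\le e^{\lambda t+o(|t|)},\qquad\n{v^*_\w(t)}\le e^{-\lambda t+o(|t|)}\qquad(t\to\pm\infty).
\]
The product of the two norms is at least one, so both inequalities are equalities.

Let $F_t=\ker v^*_\w(t)$, so that $F_{nT}=F(\w_n)$ and $U_{\theta_s\w}(t-s)F_s\subset F_t$. Write $g(s,t)=\n{U_{\theta_s\w}(t-s)|_{F_s}}$. If $mT\le s\le(m+1)T\le nT\le t\le(n+1)T$, then~\eqref{eq:M} gives
\[
\frac{g(mT,(n+1)T)}{M(\w_m)M(\w_n)}\le g(s,t)\le M(\w_m)M(\w_n)\,g((m+1)T,nT).
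\]
By~\eqref{eq:lambda2}, $\frac1t\ln g(s,t)\to\lambda_2$ as $t\to\infty$, for each $s$. In particular,
\begin{equation}\label{eq:Fintrinsic}
F_s=\Bigl\{u\in X\Bigm|\limsup_{t\to\infty}\tfrac1t\ln\n{U_{\theta_s\w}(t)u}<\lambda\Bigr\}.
\end{equation}
If $u\in F_s\cap X^+$ and $nT\ge s$, then $U_{\theta_s\w}(nT-s)u\in F(\w_n)\cap X^+=Z(\w_n)$. Together with~\eqref{eq:Fintrinsic}, this gives $F_s\cap X^+=Z(\theta_s\w)$.

\emph{Step 2: uniqueness.} Let $v$ be any entire orbit over $\w\in\Omega_1$ with $\n{v(-t)}\le e^{-\lambda t+o(t)}$ as $t\to\infty$. The number $c=\langle v(t),v^*_\w(t)\rangle$ does not depend on $t$, so $y=v-cv_\w$ satisfies $y(t)\in F_t$. For each $k\in\Z$, \eqref{eq:lambda2} gives
\[
\n{y(kT)}\le\n{A_n(\w_{k-n})|_{F(\w_{k-n})}}\,\n{y((k-n)T)}\le e^{nT(\mu-\lambda)+o(n)}\longrightarrow0 .
\]
Hence $v=cv_\w$.

\emph{Step 3: conclusion.} The set $\widetilde\Omega=\bigcup_{s\in\R}\theta_s\Omega_1$ is invariant and has full measure. For $\w\in\Omega_1$ and $s\in\R$ put
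\[
w(\theta_s\w)=v_\w(s)/\n{v_\w(s)},\qquad F(\theta_s\w)=F_s .
\]
By Step 2 and~\eqref{eq:Fintrinsic}, these depend only on the point $\theta_s\w$. They agree with the earlier objects on $\Omega_1$, so $w$ and the projections are measurable. The projection at $\theta_t\w$ has norm $\n{v_\w(t)}\n{v_\w^*(t)}=e^{o(|t|)}$. The remaining properties in Definition~\ref{def:sep} were shown in Step 1, with $\widetilde\lambda=\lambda$ and $\widetilde\sigma=\lambda-\lambda_2$.
\end{proof}

\begin{coro}\label{cor:P}
Assume {\rm(P)}. Then $\Phi$ admits a generalized exponential separation of type {\rm II} with finite exponent if and only if it is quasi-compact. In particular it admits one if $\lambda>-\infty$ and, for some $t_0$, $U_\w(t_0)$ is compact with positive probability.
\end{coro}
\begin{proof}
Use Lemma~\ref{lm:PD}. In the last case $\less=-\infty$.
\end{proof}

For two classes of cones, (D) can be replaced by a primitivity condition that involves no growth rate and is still necessary. The first result is a measurable counterpart of the theorem of~\cite{NOS}.

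\begin{teor}\label{thm:solid}
If $X^+$ has interior points, the following are equivalent.
\begin{itemize}
\item[(a)] $\Phi$ admits a generalized exponential separation of type {\rm II} with finite exponent and with $w(\w)\gg0$ for all $\w\in\widetilde\Omega$.
\item[(b)] {\rm(Q)} holds and, for a.e.\ $\w$ and every $u\in X^+$, either $U_\w(t)u=0$ for all large $t$ or $U_\w(t)u\gg0$ for all large $t$.
\end{itemize}
\end{teor}
\begin{proof}
Assume (a). By Poincar\'e recurrence, for a.e.\ $\w$ the distance from $w(\theta_n\w)$ to $X\setminus X^+$ does not tend to zero. If $u\in X^+\setminus Z(\w)$, Lemma~\ref{lm:consequences} then gives an $n$ with $U_\w(n)u\gg0$. Hence $U_\w(n)u\ge c\,U_\w(n)w(\w)$ for some $c>0$, and $U_\w(t)u\ge c\,U_\w(t)w(\w)\gg0$ for all $t\ge n$. Theorem~\ref{thm:main} gives (Q).

Assume (b). Then (P) holds, so there is a separation. The set
\[
\Omega_0=\{\w\in\widetilde\Omega\mid U_\w(t)w(\w)\gg0\text{ for all }t\ge0\}
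\]
is measurable by the projection theorem. The sets $\theta_{-k}\Omega_0$, $k\in\Z$, increase with $k$ and have the same measure. By (b) their union has full measure, so each of them has. Replace $\widetilde\Omega$ by their intersection, which is invariant.
\end{proof}

In a Banach lattice the cone may have no interior, and supports need never become equal. The appropriate condition is the following.
\par\smallskip
\noindent\textbf{(W)} (Primitivity) For every measurable $u\colon\Omega\to X$ with $u(\w)\in X^+\setminus Z(\w)$ a.e., and every weak$^*$ measurable $u^*\colon\Omega\to(X^*)^+\setminus\{0\}$,
\[
\lim_{t\to\infty}\PP\bigl\{\w\bigm|\langle U_\w(t)u(\w),u^*(\theta_t\w)\rangle>0\bigr\}=1 .
\]
If $\Omega$ is a point and $Z=\{0\}$, this is the classical requirement that $\langle U(t)u,u^*\rangle>0$ for all large $t$.

\begin{teor}\label{thm:lattice}
If $X$ is a separable Banach lattice, the following are equivalent.
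\begin{itemize}
\item[(a)] $\Phi$ admits a generalized exponential separation of type {\rm II} with finite exponent and with $w(\w)$ quasi-interior for a.e.\ $\w$.
\item[(b)] $\Phi$ satisfies {\rm(Q)} and {\rm(W)}.
\end{itemize}
\end{teor}
\begin{proof}
Assume (a), so that (Q) holds. In (W) we may take $\n{u^*}\equiv1$. Put $p=\langle w,u^*\rangle$, which is positive a.e. By Lemma~\ref{lm:consequences}, almost everywhere
\[
\frac{\langle U_\w(t)u(\w),u^*(\theta_t\w)\rangle}{\n{U_\w(t)w(\w)}}=\langle u(\w),w^*(\w)\rangle\,p(\theta_t\w)+o(1),
\]
and $\langle u(\w),w^*(\w)\rangle>0$. The law of $p\circ\theta_t$ does not depend on $t$, so (W) follows.

Assume (b). We prove (D), using the maps $J$, $R$ and $B_n$, whose construction needed only (Q). Let $\mathcal B$ be the measurable set of triples $(\w,u,y)\in\Omega\times X\times\R^d$, with $y\ne0$, such that $u\in X^+\setminus Z(\w)$, all the functionals
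\[
\phi_m=y^\top B_m(\w)^{-1}R(\w_m),\qquad m\ge0,
\]
are positive, and $\langle u,\phi_0\rangle=0$. If $v^*$ is a dominant dual orbit over $\w$, then $v^*(mT)$ vanishes on $F(\w_m)$, and so equals $\phi_m$ for $y^\top=v^*(0)\circ J(\w)$. It therefore suffices to show that the projection $H$ of $\mathcal B$ on $\Omega$ is null.

Suppose $\PP(H)>0$ and take a measurable section $(u(\w),y(\w))$ over $H$. Outside $H$, let $u(\w)$ be the first term of a fixed dense sequence in $X^+$ that is not in $F(\w)$. Choose $L$ with $\PP\{\n{R}>L\}<\PP(H)$. Put $\varepsilon=1/(4c_0dL)$ and let $y_1,\dots,y_k$ be an $\varepsilon$-net of the unit sphere of $\R^d$. Let $R_1,\dots,R_d$ be the coordinates of $R$. In the dual lattice define
\[
h=\sum_{i=1}^d|R_i|,\qquad u_j^*=(y_j^\top R-\varepsilon h)^+ .
\]
These maps are weak$^*$ measurable, because $\langle x,\phi^+\rangle=\sup_{0\le x'\le x}\langle x',\phi\rangle$ for $x\in X^+$ and order intervals are separable.

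Suppose $\n{R(\w)}\le L$, and let $\phi=y^\top R(\w)$ be positive, with $|y|=1$ and $|y-y_j|\le\varepsilon$. Then $|\phi-y_j^\top R(\w)|\le\varepsilon h(\w)$, so
\[
(\phi-2\varepsilon h(\w))^+\le u_j^*(\w)\le\phi .
\]
Also $u_j^*(\w)\ne0$. Otherwise $\n{\phi}\le2\varepsilon dL=1/(2c_0)$, whereas $1=\langle J(\w)y,\phi\rangle\le c_0\n{\phi}$. At the points where $u_j^*$ vanishes, redefine it to be a fixed nonzero positive functional.

For $\w\in H$ we have $\langle A_m(\w)u(\w),\phi_m\rangle=\langle u(\w),\phi_0\rangle=0$. By the previous paragraph applied at $\w_m$, either $\n{R(\w_m)}>L$, or $\langle A_m(\w)u(\w),u_j^*(\w_m)\rangle=0$ for some $j\le k$. By (W) the probability of the second alternative tends to zero as $m\to\infty$. Hence $\PP(H)\le\PP\{\n{R}>L\}$, a contradiction. So (D) holds, and Theorem~\ref{thm:main} gives a separation.

Finally, suppose that $w(\w)$ is not quasi-interior on a set of positive measure. Selecting in the weak$^*$ compact metrizable unit ball of $X^*$, we find $u^*$ as in (W) with $\PP\{\langle w,u^*\rangle>0\}<1$. Then (W) fails for $u=w$.
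\end{proof}

\section{Focusing and the rate of separation}\label{sec-foc}
In this section $X^+$ is normal and reproducing. After an equivalent renorming, $0\le u\le v$ implies $\n{u}\le\n{v}$, and so $\pm u\le v$ implies $\n{u}\le3\n{v}$. There is $\alpha>0$ such that every $u\in X$ can be written $u=u_1-u_2$ with $u_i\in X^+$ and $\n{u_i}\le\alpha\n{u}$ (see~\cite{Ando}).

The Hilbert distance between $u,v\in X^+\setminus\{0\}$ is
\[
d_H(u,v)=\inf\{\ln(b/a)\mid 0<a\le b,\ av\le u\le bv\}\in[0,\infty].
\]
Since the cone is closed, the infimum is attained when it is finite, and $d_H$ is lower semicontinuous. The \emph{projective diameter} of a positive operator $L$ is
\[
\tau(L)=\sup\{d_H(Lu,Lv)\mid u,v\in X^+,\ Lu\ne0,\ Lv\ne0\},
\]
with $\tau(0)=0$. Put $q(L)=\tanh(\tau(L)/4)\in[0,1]$. The Birkhoff--Hopf theorem~\cite{EN} says that, if $\tau(L)<\infty$, then $q(L)$ is the least constant such that $d_H(Lu,Lv)\le q(L)\,d_H(u,v)$ whenever $d_H(u,v)<\infty$ and $Lu\ne0$. Together with the obvious bound $\tau(L_2L_1)\le\min\{\tau(L_1),\tau(L_2)\}$, it gives
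\begin{equation}\label{eq:qsub}
q(L_2L_1)\le q(L_2)\,q(L_1).
\end{equation}
Write $\tau_\w(t)=\tau(U_\w(t))$. It is measurable in $\w$, since by lower semicontinuity the supremum can be taken over a countable dense subset of $X^+$.

\begin{teor}\label{thm:focusing}
Assume that $\lambda>-\infty$ and that $\PP\{\tau_\w(t_0)<\infty\}>0$ for some $t_0>0$. Then $\Phi$ admits a generalized exponential separation of type {\rm II}. We have $Z(\w)=X^+\cap\ker U_\w(t)$ whenever $\w\in\widetilde\Omega$ and $\tau_\w(t)<\infty$. For a.e.\ $\w$,
\begin{equation}\label{eq:gap}
\widetilde\sigma=-\lim_{t\to\infty}\frac1t\ln\tau_\w(t)=\sup_{t>0}\frac1t\int_\Omega\ln\coth\frac{\tau_{\w'}(t)}4\,d\PP(\w').
\end{equation}
\end{teor}
\begin{proof}
Let $\gamma\in(0,\infty]$ be the supremum in~\eqref{eq:gap}. By~\eqref{eq:qsub}, $\ln q(U_\w(t))$ is nonpositive, subadditive and nonincreasing in $t$. Kingman's theorem and ergodicity give $\frac1t\ln q(U_\w(t))\to-\gamma$ a.e. Hence $\frac1t\ln\tau_\w(t)\to-\gamma$ a.e. In particular $\tau_\w(t)$ is eventually finite, so (P) holds.

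Let $L\ne0$ be positive with $\tau=\tau(L)<\infty$, and fix a unit vector $y\in LX^+$. For $u\in X^+$ there is $a\ge0$ with $ay\le Lu\le ae^\tau y$. Then $a\le\n{Lu}$ and $\n{Lu-ay}\le(e^\tau-1)\n{Lu}$. So the image of the unit ball lies within $2\alpha(e^\tau-1)\n{L}$ of a bounded segment, and
\[
\n{L}_{\mathrm{ic}}\le2\alpha(e^\tau-1)\n{L}.
\]
Thus $\less\le\lambda-\gamma<\lambda$, and Corollary~\ref{cor:P} gives the separation.

Let $\w\in\widetilde\Omega$, $\tau_\w(t)<\infty$ and $u\in X^+$. Write $w=w(\w)$ and $w^*=w^*(\w)$. There is $a\ge0$ with
\[
a\,U_\w(t)w\le U_\w(t)u\le a\,e^{\tau_\w(t)}U_\w(t)w .
\]
Applying the positive functional $w^*(\theta_t\w)$ gives $a\le\langle u,w^*\rangle\le ae^{\tau_\w(t)}$. In particular, $u\in Z(\w)$ if and only if $U_\w(t)u=0$. Moreover,
\begin{equation}\label{eq:order1}
\pm\,U_\w(t)\bigl(u-\langle u,w^*\rangle w\bigr)\le(e^{\tau_\w(t)}-1)\,\langle u,w^*\rangle\,U_\w(t)w .
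\end{equation}
Decomposing $f\in F(\w)$ as $u_1-u_2$, we deduce
\begin{equation}\label{eq:order2}
\pm\,U_\w(t)f\le2\alpha\,(e^{\tau_\w(t)}-1)\,\n{w^*}\,\n{f}\,U_\w(t)w .
\end{equation}
Taking norms and letting $t\to\infty$ gives $\widetilde\sigma\ge\gamma$.

For the reverse inequality, choose $c$ such that $H=\{\w\in\widetilde\Omega\mid\tau_\w(t_0)\le c\}$ has positive measure. Take $\w\in H$ that returns to $H$ at arbitrarily large times and satisfies $\frac1t\ln\tau_\w(t)\to-\gamma$. Let $u\in X^+$ with $\langle u,w^*\rangle=1$, and put $f=u-w$. By~\eqref{eq:order1}, $\n{U_\w(t_0)f}\le3e^c\n{U_\w(t_0)w}$. Definition~\ref{def:sep}(iii) at $\theta_{t_0}\w$ then gives
\[
\n{U_\w(t)f}\le\delta(t)\,\n{U_\w(t)w},\qquad t\ge t_0,
\]
where $\delta$ does not depend on $u$ and $\frac1t\ln\delta(t)\to-\widetilde\sigma$. If $\theta_t\w\in H$, apply~\eqref{eq:order2} at $\theta_t\w$ to the vector $U_\w(t)f$:
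\[
\pm\,U_\w(t+t_0)f\le\delta_1(t)\,U_\w(t+t_0)w,\qquad\delta_1(t)=2\alpha e^c\n{w^*(\theta_t\w)}\,\delta(t).
\]
By temperedness, $\frac1t\ln\delta_1(t)\to-\widetilde\sigma$. The vectors $u\in X^+$ with $\langle u,w^*\rangle=0$ are annihilated by $U_\w(t_0)$. Therefore, at all large return times,
\[
\tau_\w(t+t_0)\le2\ln\frac{1+\delta_1(t)}{1-\delta_1(t)},
\]
and so $\gamma\ge\widetilde\sigma$.
\end{proof}

\begin{nota}\label{rm:A3}
Under (A3), $\tau_\w(1)\le2\ln\varkappa(\w)$ for all $\w$. So Theorem~\ref{thm:focusing} and Lemma~\ref{lm:consequences} contain~\cite[Theorem~4.6]{MNO}, without separability of $X^*$ or integrability of $\ln^+\ln\varkappa$. They also give
\[
\widetilde\sigma\ge\int_\Omega\ln\frac{\varkappa+1}{\varkappa-1}\,d\PP .
\]
This bound is attained. Consider $u_1'=b(\theta_t\w)(u_2-u_1)$, $u_2'=b(\theta_t\w)(u_1-u_2)$, with $b$ between two positive constants. Here $\widetilde\sigma=2\int b\,d\PP$, and (A3) holds with $\varkappa(\w)=\coth\int_0^1b(\theta_s\w)\,ds$.

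The idea of using focusing only on a set of positive measure appears in~\cite{Hen,Hor}. Formula~\eqref{eq:gap} sharpens the lower bound in~\cite[Theorem~A]{Hor} to an equality. For matrices, the relation between the gap and Birkhoff's coefficient is studied in~\cite{GG}.
\end{nota}

The first example shows that Corollary~\ref{cor:P} applies where no form of focusing holds.

\begin{ejem}
Let $X$ be $L_2$ of the standard Gaussian measure on $\R$, and let $\Phi$ be given by the mild solutions of
\[
u_t=u_{xx}-xu_x+c(\theta_t\w,x)\,u,
\]
where $c$ is jointly measurable and $|c|\le K$. Let $S(t)$ be the Ornstein--Uhlenbeck semigroup, which corresponds to $c=0$. The perturbation series for the potential $c+K\ge0$ gives
\[
e^{-Kt}S(t)\le U_\w(t)\le e^{Kt}S(t).
\]
For $t>0$, $S(t)$ has a strictly positive, square integrable kernel, and hence so has $U_\w(t)$. Thus $U_\w(t)$ is compact, (P) holds with $Z(\w)=\{0\}$, and $\lambda\ge-K$. By Corollary~\ref{cor:P} there is a separation of type I. However, $S(t)1=1$ and $S(t)x^2=e^{-2t}x^2+1-e^{-2t}$ are at infinite Hilbert distance. So $\tau_\w(t)=\infty$ for all $\w$ and $t$.
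\end{ejem}

The second example shows that finiteness of the exponent cannot be removed from Theorem~\ref{thm:focusing}, nor from~\cite[Theorem~4.6]{MNO}, even in $\R^2$.

\begin{ejem}
Let $Y_n$, $n\in\Z$, be independent with $\PP\{Y_n>y\}=1/y$ for $y\ge1$. Put $\xi_n=e^{-Y_n}$. Let $\theta$ be the suspension with roof $1$ of the shift on the sequences $\xi=(\xi_n)$. Thus $\w=(\xi,s)$ with $0\le s<1$. Define
\[
L_n=\begin{pmatrix}1\\ \xi_{n+1}\end{pmatrix}\begin{pmatrix}\xi_n&1\end{pmatrix},\qquad U_\w(t)=L_{\lfloor s+t\rfloor-1}\cdots L_0,
\]
an empty product being the identity. Then (A1) holds. Condition (A3) holds with $\mathbf e$ proportional to $(1,1)$ and $\varkappa=1/\xi_1$, since $\ln Y_1$ is integrable.

The operators $U_\w(1)$ have rank one. Hence in an invariant decomposition $E(\w)$ must be spanned by $(1,\xi_0)$, and $F(\w)$ must be $\ker L_0$. It follows that
\[
\n{\Pi(\theta_n\w)}=\frac{1+\xi_n^2}{2\xi_n}\ge\frac{e^{Y_n}}2 .
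\]
By the Borel--Cantelli lemma, $Y_n>n$ infinitely often. So the projections are not tempered, and there is no separation.
\end{ejem}

\section{Cooperative systems of linear random delay differential equations}\label{sec-delay}
Consider
\begin{equation}\label{eq:delay}
z'(t)=a(\theta_t\w)\,z(t)+b(\theta_t\w)\,z(t-1),\qquad z(t)\in\R^N,
\end{equation}
under the following assumptions.
\begin{itemize}
\item[\textbf{(S1)}] The entries $a_{ij}$ and $b_{ij}$ are $\mathfrak F$-measurable and integrable.
\item[\textbf{(S2)}] $a_{ij}\ge0$ for $i\ne j$, and $b_{ij}\ge0$ for all $i,j$.
\end{itemize}
After setting $a=b=0$ on an invariant null set, the coefficients are locally integrable along every orbit. Let $X=C([-1,0],\R^N)$ with its usual cone. Let $U_\w(t)u$ be the segment $s\mapsto z(t+s)$ of the solution with initial datum $u$. This defines a measurable linear skew-product semiflow (see~\cite{KMNO}), which is positive by (S2). Gronwall's inequality gives
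\[
\n{U_\w(t)}\le\exp\int_0^t\bigl(\n{a(\theta_s\w)}+\n{b(\theta_s\w)}\bigr)\,ds,
\]
so (A1) holds. The operator $U_\w(1)$ is compact by the Arzel\`a--Ascoli theorem.

Let $\overline m=\int_\Omega(a+b)\,d\PP$. This matrix is \emph{irreducible} if there is no nonempty proper subset $I\subset\{1,\dots,N\}$ with $\overline m_{ji}=0$ for all $i\in I$, $j\notin I$. For $N=1$ this always holds.

\begin{teor}\label{thm:delay}
Under {\rm(S1)} and {\rm(S2)}, the semiflow generated by~\eqref{eq:delay} admits a generalized exponential separation of type {\rm II} with $w(\w)\gg0$ for all $\w\in\widetilde\Omega$ if and only if $\overline m$ is irreducible. In that case
\[
F(\w)\cap X^+=X^+\cap\ker U_\w(1),\qquad\widetilde\lambda\ge\max_j\int_\Omega a_{jj}\,d\PP .
\]
\end{teor}
\begin{proof}
Put $e_j(s,t)=\exp\int_s^ta_{jj}(\theta_r\w)\,dr$. For $u\in X^+$ and $0\le s\le t$, variation of constants gives
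\begin{multline}\label{eq:voc}
z_j(t)=e_j(s,t)z_j(s)\\+\int_s^te_j(r,t)\Bigl(\sum_{i\ne j}a_{ji}(\theta_r\w)z_i(r)+\sum_ib_{ji}(\theta_r\w)z_i(r-1)\Bigr)dr,
\end{multline}
where all terms are nonnegative. So a component that is positive at some time $s\ge0$ stays positive. Birkhoff's theorem gives $\lambda\ge\int a_{jj}\,d\PP$ for every $j$. By compactness, (Q) holds. Also $Z(\w)=X^+\cap\ker U_\w(1)$, since $U_\w(1)u\ne0$ means that some component is positive at some time in $[0,1]$.

Suppose that $\overline m$ is irreducible. Take $\w$ for which the time averages of $a+b$ converge to $\overline m$, and let $u\in X^+\setminus Z(\w)$. Let $I\ne\emptyset$ be the set of indices whose components are eventually positive. If $i\in I$ and $j\notin I$, then $z_j$ vanishes on $[0,\infty)$. By~\eqref{eq:voc}, $(a_{ji}+b_{ji})(\theta_r\w)=0$ for almost all large $r$, so $\overline m_{ji}=0$. Irreducibility forces $I=\{1,\dots,N\}$. Hence $U_\w(t)u\gg0$ for all large $t$, and Theorem~\ref{thm:solid} gives the separation.

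Suppose that $\overline m$ is reducible, and let $I$ be as in the definition. By (S2), $a_{ji}=b_{ji}=0$ a.e.\ for $i\in I$, $j\notin I$. So for a.e.\ $\w$ the components outside $I$ stay zero if they start at zero. The constant initial datum equal to the $i$-th basis vector, $i\in I$, gives a solution which never vanishes and is never strongly positive. Thus condition (b) of Theorem~\ref{thm:solid} fails.
\end{proof}

\begin{nota}
The irreducibility conditions in~\cite{KMNO} are designed to give (A3) at a fixed time. In Theorem~\ref{thm:delay} the couplings between components may vanish on arbitrarily long intervals, and then (A3) fails at every fixed time. The same proof verifies (P) in the space $\R^N\times L_p([-1,0],\R^N)$, $1\le p<\infty$. So Corollary~\ref{cor:P} applies there whenever $\overline m$ is irreducible and~\eqref{eq:delay} generates an eventually compact semiflow satisfying (A1).
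\end{nota}

\end{document}
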